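\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Weyl}{\mathcal W}
\newcommand{\Rel}{\mathcal R}
\newcommand{\sM}{\mathscr M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Equivariant classes of orbit relations of reductive groups}
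\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the equivariant class of the orbit relation of a connected reductive group in terms of that of a maximal torus.
For a representation, the result is an explicit sum over a tiling of the zonotope of weights.
As applications, we count the isomorphisms between the members of two families, and we compute the Segre class of the null cone.
\end{abstract}

\maketitle

\section{Introduction}
Given two linear systems of hypersurfaces of the same degree, how often does a change of coordinates carry a member of one to a member of the other?
Given a single linear system, what is the degree of its image in the moduli space?
Both questions make sense for a connected reductive group \(G\) acting on a variety \(X\).
Both are governed by one subvariety of \(X\times X\), the closure of the set of pairs \((gz,z)\), which we call the \emph{orbit relation}.
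Its \(G\times G\)-equivariant class does for the stack \([X/G]\) what the class of the diagonal does in B\'ezout's theorem.
Our main theorem (Theorem~\ref{thm:main}) recovers this class from the corresponding class for a maximal torus.
It holds for every \(G\) and every quasi-projective \(X\) with a linearised action, however singular.
When \(X\) is a representation, it yields a closed formula in the weights (Theorem~\ref{thm:linear}).

Most earlier work concerns the case where one of the two families is a point, so that the question is about one orbit closure.
The degree of the orbit closure was found by Enriques--Fano \cite{EF} and Aluffi--Faber \cite{AF1} for binary forms, and by Aluffi--Faber \cite{AF2,AF3} for plane curves.
Equivariant classes were found by Lee--Patel--Tseng \cite{LPT} for binary forms and many plane quartics, and by Deopurkar--Patel--Tseng \cite{DPT} for the general cubic surface.
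Deopurkar \cite{Deo} treated all orbits with finite stabiliser in representations of \(\GL(2)\) of positive weight; that paper is our starting point.
For arbitrary groups, Kazarnovskii's formula \cite{Kaz} bounds the degree of an orbit from above (see \cite{DK}).
In another direction, Ellingsrud--Str{\o}mme \cite{ES} and Martin \cite{Mar} reduced intersection theory on a quotient by \(G\) to that on a quotient by a torus.
Their results live on the semistable locus.
A linear system of large dimension has unstable members, and the difficulty in our two questions is to account for them.

We state the answers to the two questions in Sections~\ref{sec:introsystems} and~\ref{sec:intronull}.
The general results behind them follow in Section~\ref{sec:intromain}.

\subsection{Linear systems of hypersurfaces}\label{sec:introsystems}
Our formulas are sums over the following combinatorial data.
Let \(\chi_1,\dots,\chi_N\) be vectors in a lattice \(\Lambda\).
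A \emph{basis} is a subset \(\sigma\subset\{1,\dots,N\}\) such that \((\chi_i)_{i\in\sigma}\) is a basis of \(\Lambda_\RR\).
Write \(\det\sigma\) for the index in \(\Lambda\) of the lattice that these vectors generate.
Fix real numbers \(h_1,\dots,h_N\).
For a basis \(\sigma\), let \(\xi_\sigma\) be the linear function on \(\Lambda_\RR\) with \(\xi_\sigma(\chi_i)=h_i\) for \(i\in\sigma\), and set
\[
P_\sigma=\{j\mid \xi_\sigma(\chi_j)<h_j\},\qquad Q_\sigma=\{j\mid \xi_\sigma(\chi_j)>h_j\}.
\]
We take the \(h_i\) general, so that \(\sigma\), \(P_\sigma\), and \(Q_\sigma\) partition \(\{1,\dots,N\}\) for every \(\sigma\).
(The parallelotopes \(\sum_{j\in Q_\sigma}\chi_j+\sum_{i\in\sigma}[0,1]\chi_i\) then tile the zonotope \(\sum_i[0,1]\chi_i\); see \cite{HRS}.)

Now fix \(n\geq2\) and \(d\geq3\).
Let \(\Lambda\) be the lattice of integral linear forms in \(x_1,\dots,x_n\) whose coefficients add up to a multiple of \(d\).
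Let \(\chi_1,\dots,\chi_N\) be those whose coefficients are non-negative and add up to \(d\); they correspond to the monomials of degree \(d\).
Set \(p=\binom n2\).
For \(I\subset\{1,\dots,N\}\), set
\[
\nu(I)=\sum_{s\in S_n}\operatorname{sign}(s)\cdot\Big(\text{coefficient of }x_{s(1)}^{n-1}x_{s(2)}^{n-2}\cdots x_{s(n)}^{0}\text{ in }\prod_{i\in I}(1+\chi_i)\Big).
\]

\begin{theorem}\label{thm:systems}
Let \(L_1\) and \(L_2\) be general linear systems of hypersurfaces of degree \(d\) in \(\PP^{n-1}\), of dimensions \(a\) and \(b\) with \(a+b=N-n^2\).
The number of triples \((X_1,X_2,g)\in L_1\times L_2\times\PGL(n)\) with \(X_1=gX_2\) is
\[
\frac{(-1)^p}{n!}\sum_{|P_\sigma|=a+p}\det\sigma\cdot\nu(P_\sigma)\,\nu(Q_\sigma).
\]
For \(n=2\), this number is \(6\binom{a+3}{3}\binom{b+3}{3}\).
\end{theorem}
For \(n=2\) and \(b=0\), we get the number \(d(d-1)(d-2)\) of Enriques and Fano.
See Section~\ref{sec:systems} for the proof, and Section~\ref{sec:counting} for families other than linear systems.

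\subsection{The null cone}\label{sec:intronull}
Let \(G\) be a connected reductive group with maximal torus \(T\), character lattice \(\Lambda\), and Weyl group \(\Weyl\).
Let \(\epsilon\) be the sign character of \(\Weyl\).
Choose a system of positive roots, and let \(p\) be their number.
We have \(A_T=\Sym\Lambda_\QQ\) and \(A_G=A_T^{\Weyl}\).
Define \(\Delta\in A_T\) and \(\partial\colon A_T\to A_G\) by
\[
\Delta=\prod_{\alpha>0}\alpha,\qquad \partial f=\frac1\Delta\sum_{s\in\Weyl}\epsilon(s)\,sf.
\]
Let \(W\) be a representation of \(G\) with weights \(\chi_1,\dots,\chi_N\), listed with multiplicity, and write \(\chi_I=\prod_{i\in I}\chi_i\).

For the rest of this subsection, assume that a central \(\Gm\subset G\) acts on \(W\) by positive weights.
Fix a character \(\theta\) of \(G\).
A \emph{semi-invariant of weight \(k\theta\)} is a polynomial \(f\) on \(W\) with \(f(gw)=\theta(g)^kf(w)\).
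The semi-invariants define a projective quotient \(M\) with an ample \(\QQ\)-divisor class \(H\), whose pull-back to the semistable locus is \(\theta\).
Assume that there are stable points, that is, semistable points with finite stabiliser whose orbit is closed in the semistable locus.
We allow strictly semistable points.

Take \(k>0\) such that the semi-invariants of weight \(k\theta\) generate those of all weights \(k\theta,2k\theta,\dots\).
Let \(\mathcal N_k\subset W\) be their zero scheme; its support is the null cone.
Let \(\pi\colon\widetilde W\to W\) be the closure of the graph of \(W\dashrightarrow M\), and set
\[
c_j=\pi_*(H^j)\in A^j_G.
\]
Thus \(k^jc_j\) is the class of the closure of the locus of semistable points at which \(j\) general semi-invariants of weight \(k\theta\) vanish.

If \(I\) contains a basis, push forward the Lebesgue measure on \(\RR_{\geq0}^I\) along \((t_i)\mapsto\sum t_i\chi_i\).
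Its density, with respect to the measure on \(\Lambda_\RR\) in which \(\Lambda\) has covolume \(1\), is polynomial on each chamber cut out by the hyperplanes spanned by weights.
Fix a strictly dominant \(\delta\in\Lambda\) on none of these hyperplanes.
Let \(V_I\) be the polynomial that gives the density on the chamber containing \(\theta+t\delta\) for small \(t>0\).
Writing \(D_\mu\) for the derivative in the direction \(\mu\), set
\[
v(I)=\Big(\prod_{\alpha>0}D_\alpha\,V_I\Big)(\theta).
\]

\begin{theorem}\label{thm:null}
For every \(j\geq0\), we have
\[
c_j=\frac{j!}{|\Weyl|}\sum_{|P_\sigma|=j+p}\det\sigma\cdot v(\sigma\cup P_\sigma)\cdot\partial\chi_{P_\sigma}.
\]
The equivariant Segre class of \(\mathcal N_k\), pushed forward to \(W\), is \(1-\sum_j k^jc_j(1+k\theta)^{-j-1}\).
\end{theorem}
For hypersurfaces, replacing \(\partial\chi_{P_\sigma}\) by \(\nu(P_\sigma)\) gives the degree of the image in \(M\) of a general linear system of dimension \(j\), multiplied by the degree of the map onto this image.
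When \(G\) is a torus, \(\mathcal N_k\) is a monomial scheme, and its Segre class is given by a theorem of Aluffi \cite{Alu}.
See Section~\ref{sec:null} for the proof of Theorem~\ref{thm:null}.

\subsection{Main theorem}\label{sec:intromain}
Let \(Y\) be a variety with an action of \(G\times G\), and let \(C\subset Y\) be a closed subvariety preserved by the diagonal copy of \(G\).
For \(K=G\) or \(K=T\), consider the map
\[
q_K\colon K\times C\to Y,\qquad (g,c)\mapsto(g,1)\cdot c.
\]
The closure of its image is preserved by \(K\times K\).
If \(q_K\) is generically finite onto its image, let \(\langle C\rangle_K\) be the \(K\times K\)-equivariant class of this closure multiplied by \(\deg q_K\).
Otherwise, set \(\langle C\rangle_K=0\).
For \(f\in A_T\), write \(f(x)\) and \(f(y)\) for its pull-backs to \(A_{T\times T}\) from the first and the second factor.

\begin{theorem}\label{thm:main}
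In \(A_*^{T\times T}(Y)\), we have
\begin{equation}\label{eqn:main}
(-1)^p\,\Delta(x)\Delta(y)\,\langle C\rangle_G=\sum_{s\in\Weyl}\epsilon(s)\,(s,1)\cdot\langle C\rangle_T.
\end{equation}
This equation determines \(\langle C\rangle_G\in A_*^{G\times G}(Y)\).
\end{theorem}

For the identity matrix in \(Y=\End(W)\), we are in the setting of Kazarnovskii's theorem.
Our interest is in the diagonal \(C\) of \(Y=X\times X\), where \(X\) is a \(G\)-variety.
In this case we write \(\Rel_G\) and \(\Rel_T\) for the two classes.
They are the classes of the orbit relations of \(G\) and \(T\), each weighted by the order of a general stabiliser.

\begin{theorem}\label{thm:linear}
For every representation \(W\) of \(G\), we have
\[
\Rel_G=\frac{(-1)^p}{|\Weyl|}\sum_\sigma\det\sigma\cdot(\partial\chi_{P_\sigma})(x)\cdot(\partial\chi_{Q_\sigma})(y).
\]
\end{theorem}
Here there is no hypothesis on the weights or on stability.

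\begin{remark}
The polynomial \(\Rel_G\) can be restricted to any open substack of \([W/G]\times[W/G]\).
In particular, it represents at once the diagonals of all the stacks of stable points, for all characters \(\theta\), and the closures of the graphs of the birational maps between them.
\end{remark}

\subsection{General and special orbits}
Setting \(y=0\) in \(\Rel_G\) gives the stabiliser-weighted class of a general orbit closure (Proposition~\ref{prop:orbit}).
Unlike \cite{Deo}, we do not obtain a closed formula for special orbits.
Theorem~\ref{thm:main} does apply when \(X\) is a special orbit closure, or a component of a Hilbert scheme, but we evaluate \(\Rel_T\) only for representations.

\subsection{Ideas in the proof}
As in \cite{Deo}, we parametrise by a smooth complete variety and then localise.
A single orbit has only a left action of \(G\), and its parametrisation has to be constructed by hand.
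The orbit relation has an action on both sides.
We may therefore choose a parametrisation that maps \(G\times G\)-equivariantly to the wonderful compactification of the adjoint group.
Near its torus fixed points, \emph{any} such variety is the product of two unipotent groups and the part lying over the torus.
This is all we need to know about it, so we never construct it explicitly.

The comparison of a regular compactification of \(G\) with the closure of \(T\) is due to Littelmann--Procesi \cite{LP}; see also Brion--Joshua \cite{BJ}.
The shape of \eqref{eqn:main} is that of Harish-Chandra's integral formula \cite{HC}.
Completions of the graph of an action have been used for other purposes by Drinfeld \cite{Dri} and by Ballard--Diemer--Favero \cite{BDF}.

\subsection{Conventions and organisation}
We work over \(\CC\).
Varieties are irreducible and quasi-projective, and group actions on them are linearised.
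Chow groups have rational coefficients, and equivariant Chow groups are those of \cite{EG}.
We identify a character with the first Chern class of the corresponding one-dimensional representation.

In Section~\ref{sec:wonderful}, we recall the local structure of the wonderful compactification.
In Section~\ref{sec:counting}, we explain what \(\Rel_G\) counts.
In Section~\ref{sec:localisation}, we prove Theorems~\ref{thm:main} and~\ref{thm:linear}.
In Section~\ref{sec:applications}, we deduce Theorems~\ref{thm:systems} and~\ref{thm:null}.
Appendix~\ref{sec:torus} contains the computation for a torus.

\section{Varieties over the wonderful compactification}\label{sec:wonderful}
Let \(U\) and \(U^-\) be the maximal unipotent subgroups of \(G\) given by the positive and the negative roots.
Let \(G_{\rm ad}\) be the adjoint group, \(T_{\rm ad}\subset G_{\rm ad}\) the image of \(T\), and \(\overline G\) the wonderful compactification of \(G_{\rm ad}\).
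The action \((g_1,g_2)\cdot g=g_1gg_2^{-1}\) of \(G\times G\) extends to \(\overline G\).
We use the following standard facts; see \cite{DP} and \cite[\S~1.3 and Lemma~2.1.1]{BJ}.

\begin{proposition}\label{prop:wonderful}
There is a \(T\times T\)-stable locally closed subvariety \(A\subset\overline G\) with the following properties.
\begin{enumerate}
\item The action map \(U^-\times U\times A\to\overline G\) is an isomorphism onto an open subset \(\Omega\).
\item We have \(A\cap G_{\rm ad}=T_{\rm ad}\) and \(\Omega\cap G_{\rm ad}=U^-T_{\rm ad}U\).
\item The torus \(T\times T\) has finitely many fixed points on \(\overline G\), and each lies in a translate of \(\Omega\) by an element of \(\Weyl\times\Weyl\).
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:slice}
Let \(Z\) be a smooth \(G\times G\)-variety and \(f\colon Z\to\overline G\) a dominant equivariant morphism.
Then \(f^{-1}(A)\) is a smooth, irreducible, closed subvariety of \(f^{-1}(\Omega)\).
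Its class in \(A_{T\times T}(f^{-1}(\Omega))\) is \((-1)^p\Delta(x)\Delta(y)\).
\end{lemma}
\begin{proof}
Since \(f\) is equivariant, Proposition~\ref{prop:wonderful}(1) shows that the action map
\[
U^-\times U\times f^{-1}(A)\to f^{-1}(\Omega)
\]
is an isomorphism.
The target is a non-empty open subset of \(Z\), so \(f^{-1}(A)\) is smooth and irreducible.
The isomorphism is \(T\times T\)-equivariant if the first \(T\) acts on \(U^-\) and the second on \(U\), both by conjugation.
The exponential map identifies \(U^-\times U\) with a representation whose weights are \(-\alpha(x)\) and \(\alpha(y)\) for \(\alpha>0\).
The subvariety \(f^{-1}(A)\) is the fibre over the origin, so its class is the product of these weights.
\end{proof}

\section{Counting isomorphisms using the orbit relation}\label{sec:counting}
Let \(X\) be a smooth \(G\)-variety, and set \(m=\dim X-\dim G\).
Consider
\[
q\colon G\times X\to X\times X,\qquad (g,z)\mapsto(gz,z).
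\]
This is an affine morphism, equivariant for the action \((g_1,g_2)\cdot(g,z)=(g_1gg_2^{-1},g_2z)\).
Let \(R\) be the closure of its image.
Let \(R_\infty\subset R\) be the complement of the largest open subset of \(X\times X\) over which \(q\) is proper, or equivalently, finite.
If \(q\) is generically finite, then \(R\) has codimension \(m\) and \(R_\infty\neq R\).
Otherwise, \(R\) has codimension greater than \(m\).
In both cases, \(R_\infty\) has codimension greater than \(m\), and away from it we have \(\Rel_G=q_*[G\times X]\).

A \emph{family} over \(S\) is a map \(S\to[X/G]\), that is, a principal \(G\)-bundle with a section of the associated \(X\)-bundle.
Its \emph{members} are points of \(X\), well defined up to \(G\).
For families over \(S_1\) and \(S_2\), the scheme
\[
\Isom=S_1\times_{[X/G]}S_2
\]
parametrises pairs of points together with an isomorphism between the two members.

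\begin{proposition}\label{prop:bezout}
Take families over smooth projective varieties \(S_1\) and \(S_2\) with \(\dim S_1+\dim S_2=m\).
Assume that no pair of members lies in \(R_\infty\), and that \(\Isom\) is finite.
Then
\[
\operatorname{length}\Isom=\int_{S_1\times S_2}\Rel_G.
\]
\end{proposition}
\begin{proof}
Over \(S=S_1\times S_2\), we have a principal \(G\times G\)-bundle.
Let \(J\) and \(E\) be the associated bundles with fibres \(G\times X\) and \(X\times X\).
Then \(q\) induces \(q\colon J\to E\), the two families give a section \(\iota\colon S\to E\), and \(\Isom=J\times_ES\).
By hypothesis, \(\iota\) lands in the open subset \(E^\circ\subset E\) associated to the complement of \(R_\infty\).
Over \(E^\circ\), the map \(q\) is finite and \(q_*[J]\) is the class induced by \(\Rel_G\).
By \cite[Theorem~6.2]{Ful}, the integral is the degree of \(\iota^![J]\).
Now \(\iota\) is a regular embedding of codimension \(2\dim X\), and \(J\) is smooth of dimension \(2\dim X\).
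Since \(\Isom\) is finite, it is locally cut out in \(J\) by a regular sequence, and hence \(\iota^![J]=[\Isom]\).
\end{proof}

For a representation, the hypotheses are easy to check.

\begin{proposition}\label{prop:general}
Let \(X=W\) be a representation, and let \(S_1\) and \(S_2\) be smooth projective varieties with \(\dim S_1+\dim S_2=m\).
Fix principal \(G\)-bundles on them whose associated \(W\)-bundles are globally generated.
For general sections, no pair of members lies in \(R_\infty\), and \(\Isom\) is finite and reduced.
\end{proposition}
\begin{proof}
Keep the notation of the previous proof, and let \(\Sigma\) be the vector space of pairs of sections.
By global generation, the evaluation map \(\Sigma\times S\to E\) is smooth.
The pre-image of \(E-E^\circ\) therefore has codimension greater than \(\dim S\), and does not dominate \(\Sigma\).
Also, \((\Sigma\times S)\times_EJ\) is smooth of dimension \(\dim\Sigma\).
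By generic smoothness, its general fibre over \(\Sigma\) is finite and reduced.
\end{proof}

For particular families, we have the following criterion.
The argument is that of the generalised Hilbert--Mumford criterion of Biaggi--Chang--Draisma--Rupniewski \cite{BCDR}, with both points allowed to move.

\begin{proposition}\label{prop:boundary}
A pair \((w,u)\in W\times W\) lies in \(R_\infty\) if and only if there are \(g_1,g_2\in G\) and a non-trivial \(\gamma\colon\Gm\to T\) such that the limits \(\lim_{t\to\infty}\gamma(t)g_1w\) and \(\lim_{t\to0}\gamma(t)g_2u\) exist and are equal.
\end{proposition}
\begin{proof}
By the valuative criterion, \((w,u)\) lies in \(R_\infty\) if and only if it is the value at \(t=0\) of a pair \(w(t),u(t)\in W[[t]]\) with \(w(t)=g(t)u(t)\), where \(g(t)\in G(\CC((t)))\) does not lie in \(G(\CC[[t]])\).
By the Cartan decomposition, such a \(g(t)\) is \(g_1(t)^{-1}\gamma(t)g_2(t)\) with \(g_i(t)\in G(\CC[[t]])\) and \(\gamma\) non-trivial.
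Replace \(w(t)\) by \(g_1(t)w(t)\) and \(u(t)\) by \(g_2(t)u(t)\).
The components of \(\gamma\)-weight \(i\) then satisfy \(w_i(t)=t^iu_i(t)\).
At \(t=0\), we get \(w_i=0\) for \(i>0\), \(u_i=0\) for \(i<0\), and \(w_0=u_0\), as required.
Conversely, given these equalities, take \(u(t)=u+\sum_{i<0}t^{-i}w_i\) and \(g(t)=\gamma(t)\).
\end{proof}

Finally, we record what happens when one family is a general point.

\begin{proposition}\label{prop:orbit}
Suppose that a general \(z\in X\) has finite stabiliser \(\Gamma\), and let \(\Orb(z)\) be its orbit closure.
The restriction of \(\Rel_G\) to \(X\times\{z\}\) is \(|\Gamma|[\Orb(z)]\in A_G(X)\).
\end{proposition}
\begin{proof}
The image of \(q\) contains a dense open subset \(R^\circ\subset R\).
Over a general \(z\), the second projection \(R\to X\) is flat with reduced fibre of pure dimension \(\dim G\), and \(R-R^\circ\) meets this fibre in smaller dimension.
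So the fibre is \(\Orb(z)\), and it represents the restriction of \([R]\).
The degree of \(q\) is \(|\Gamma|\).
\end{proof}

\section{Localisation}\label{sec:localisation}
We return to the setting of Theorem~\ref{thm:main}.
Embed \(Y\) equivariantly in a projective space.
Equation \eqref{eqn:main} for the closures of \(Y\) and \(C\) restricts to the same equation for \(Y\) and \(C\).
So, in proving it, we may assume that \(Y\) is projective.

\subsection{A complete parametrisation}
Choose a faithful representation \(V\) of \(G\), and let \(G'\) be the closure of \(G\) in \(\PP(\End V\oplus\CC)\times\overline G\).
It is a projective \(G\times G\)-variety that contains \(G\) as an open subset and maps equivariantly to \(\overline G\).
Consider the locally closed embedding
\[
G\times C\to G'\times Y,\qquad (g,c)\mapsto(g,(g,1)\cdot c).
\]
Since the diagonal preserves \(C\), the group \(G\times G\) acts on the source by
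\[
(g_1,g_2)\cdot(g,c)=(g_1gg_2^{-1},(g_2,g_2)\cdot c),
\]
and the embedding is equivariant.
Let \(Z\) be an equivariant projective resolution of the closure of its image, which is an isomorphism over the smooth locus.
Then \(Z\) contains \(G\times C^\circ\) as an invariant open subset, where \(C^\circ\) is the smooth locus of \(C\).
We have equivariant morphisms
\[
f\colon Z\to\overline G\qquad\text{and}\qquad\phi\colon Z\to Y.
\]
Let \(Z_T\subset Z\) be the closure of \(T\times C^\circ\).
It is preserved by \(T\times T\) and by the diagonal copy of the normaliser of \(T\).
By the definition of push-forward,
\begin{equation}\label{eqn:push}
\phi_*[Z]=\langle C\rangle_G\qquad\text{and}\qquad\phi_*[Z_T]=\langle C\rangle_T.
\end{equation}

\begin{proposition}\label{prop:key}
The class
\[
\zeta=(-1)^p\Delta(x)\Delta(y)[Z]-\sum_{s\in\Weyl}\epsilon(s)\,[(s,1)Z_T]
\]
is zero in \(A_{T\times T}(Z)\).
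\end{proposition}
\begin{proof}
We first restrict \(\zeta\) to \(f^{-1}(\Omega)\).
The pre-image of \(T_{\rm ad}\) in \(G\) is \(T\), so \(f^{-1}(A)\) meets the open set \(G\times C^\circ\) in \(T\times C^\circ\).
By Lemma~\ref{lem:slice}, \(f^{-1}(A)\) is irreducible and closed in \(f^{-1}(\Omega)\).
Hence it is equal to \(Z_T\cap f^{-1}(\Omega)\).
By the same lemma, the term with \(s=1\) cancels the first term of \(\zeta\) on \(f^{-1}(\Omega)\).

For \(s\neq1\), the variety \((s,1)Z_T\) is the closure of \(sT\times C^\circ\).
By the Bruhat decomposition, the coset \(sT\) is disjoint from \(U^-TU\).
So \(sT\times C^\circ\) is disjoint from the open set \(f^{-1}(\Omega)\), and so is its closure.
We conclude that \(\zeta\) vanishes on \(f^{-1}(\Omega)\).

Next, for \(s_1,s_2\in\Weyl\), we have \((s_1,s_2)(s,1)Z_T=(s_1ss_2^{-1},1)Z_T\).
Since \(\Delta\) is alternating, it follows that
\[
(s_1,s_2)\cdot\zeta=\epsilon(s_1)\epsilon(s_2)\,\zeta.
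\]
Therefore \(\zeta\) vanishes on every \(\Weyl\times\Weyl\)-translate of \(f^{-1}(\Omega)\).

By Proposition~\ref{prop:wonderful}(3), each connected component of the fixed locus \(Z^{T\times T}\) maps to a single point of \(\overline G\), and lies in one of these translates.
So \(\zeta\) restricts to zero on the fixed locus.
For a torus acting on a smooth projective variety, restriction to the fixed locus is injective on rational equivariant Chow rings \cite[\S~3.2]{Bri}.
Hence \(\zeta=0\).
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applying \(\phi_*\) to Proposition~\ref{prop:key} and using \eqref{eqn:push} gives \eqref{eqn:main}.

For the last assertion, let \(Y\) be arbitrary again.
By \cite[Theorem~6.7]{Bri}, we have
\[
A_*^{T\times T}(Y)=A_{T\times T}\otimes_{A_{G\times G}}A_*^{G\times G}(Y).
\]
Let \(\partial_x\) and \(\partial_y\) be the operator \(\partial\) in the two sets of variables.
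They are \(A_{G\times G}\)-linear, so they act on the tensor product.
Since \(\partial\Delta=|\Weyl|\), the operator \(\partial_x\partial_y\) takes the left-hand side of \eqref{eqn:main} to \((-1)^p|\Weyl|^2\langle C\rangle_G\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For \(Y=W\times W\), the equivariant Chow ring is the polynomial ring \(A_{T\times T}\).
Divide \eqref{eqn:main} by \(\Delta(x)\), and substitute the value of \(\Rel_T\) from Theorem~\ref{thm:torus}.
We get
\begin{equation}\label{eqn:half}
(-1)^p\Delta(y)\,\Rel_G=\partial_x\Rel_T=\sum_\sigma\det\sigma\cdot(\partial\chi_{P_\sigma})(x)\cdot\chi_{Q_\sigma}(y).
\end{equation}
Now apply \(\partial_y\), which takes the left-hand side to \((-1)^p|\Weyl|\Rel_G\).
\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Linear systems of hypersurfaces}\label{sec:systems}
\begin{proof}[Proof of Theorem~\ref{thm:systems}]
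Take \(G=\GL(n)/\mu_d\) and \(W=\Sym^d\CC^n\).
The character lattice and the weights are those of Section~\ref{sec:introsystems}, and \(m=N-n^2\).
The centre of \(G\) is a \(\Gm\) that acts on \(W\) by weight one.
Through it, the line bundle \(\mathcal O(1)\) on \(\PP^a\) induces a principal \(G\)-bundle whose associated bundle is \(W\otimes\mathcal O(1)\).
This bundle is globally generated, and a general section is a general linear system of dimension \(a\).
An element of \(\PGL(n)\) that carries one hypersurface to another has a unique lift to \(G\) that matches their chosen equations.
So the points of \(\Isom\) are the triples in the statement.
By Propositions~\ref{prop:bezout} and~\ref{prop:general}, their number is \(\int_{\PP^a\times\PP^b}\Rel_G\).

The pull-back from \(A_G\) to \(\PP^a\) sets every \(x_i\) equal to \(\eta/d\), where \(\eta\) is the hyperplane class.
The operator \(\partial\) commutes with adding the same quantity to all the \(x_i\).
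So the pull-back of \(\partial\chi_I\) is
\begin{equation}\label{eqn:nu}
\partial\Big(\prod_{i\in I}(\eta+\chi_i)\Big)\Big|_{x=0}=\nu(I)\,\eta^{|I|-p}.
\end{equation}
Indeed, only the part of degree \(p\) in \(x\) contributes, and on this part \(\partial\) is the alternating sum of coefficients that defines \(\nu\).
Since \(|P_\sigma|+|Q_\sigma|=N-n=a+b+2p\), the formula follows from Theorem~\ref{thm:linear}.

For \(n=2\), index the weights by \(\chi_i=ix_1+(d-i)x_2\) for \(0\leq i\leq d\), and take \(h_i=i^2\).
Then \(\nu(I)=\sum_{i\in I}(2i-d)\), and \(Q_\sigma\) consists of the integers strictly between the two elements of \(\sigma\).
The bases that contribute are \(\sigma=\{i,i+b+2\}\) for \(0\leq i\leq a+1\).
For these,
\[
\det\sigma=b+2,\qquad\nu(Q_\sigma)=(b+1)(2i-a-1),\qquad\nu(P_\sigma)=-(b+3)(2i-a-1).
\]
We conclude using \(\sum_{i=0}^{a+1}(2i-a-1)^2=(a+1)(a+2)(a+3)/3\).
\end{proof}

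\subsection{The null cone}\label{sec:null}
We use the notation and the hypotheses of Section~\ref{sec:intronull}.
The graph of \(W\dashrightarrow M\) is the quotient of \(R\) by the second copy of \(G\), so we would like to integrate \(\Rel_G\) over \(M\).
Strictly semistable points prevent this, and we avoid them by adding a flag.

Let \(F=G/TU^-\) be the flag variety, so that \(A_G(W\times F)=A_T\).
Under this identification, the strictly dominant weights are ample on \(F\), and \(\Delta\) is the top Chern class of the tangent bundle of \(F\).
In particular, \(\int_F\Delta=|\Weyl|\).
Linearise \(W\times F\) by \(\lambda=\theta+t\delta\), where \(t>0\) is small and rational.
By the Hilbert--Mumford criterion (compare \cite{Rei}), we have
\begin{equation}\label{eqn:sandwich}
W^{\rm s}\times F\subset(W\times F)^{\rm ss}\subset W^{\rm ss}\times F.
\end{equation}
Set \(\sM=[(W\times F)^{\rm ss}/G]\).
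By \eqref{eqn:sandwich}, there is a morphism \(\rho\colon\sM\to M\) with \(\rho^*H=\theta\).

\begin{lemma}
The stack \(\sM\) is a smooth and proper Deligne--Mumford stack.
\end{lemma}
\begin{proof}
The only invariant functions on \(W\) are constant, so the GIT quotient of \(W\times F\) is projective.
It suffices to show that every closed orbit in the semistable locus has finite stabiliser.
Such a stabiliser is reductive.
If it is infinite, then the orbit contains a point \((w,TU^-)\) fixed by a non-trivial \(\gamma\colon\Gm\to T\).
This point is semistable for \(T\), so \(\lambda\) lies in the span of the weights that occur in \(w\).
All these weights vanish on \(\gamma\).
The full set of weights spans \(\Lambda_\RR\), since there are stable points.
Hence \(\lambda\) lies on a hyperplane spanned by weights, contrary to the choice of \(\delta\) and \(t\).
\end{proof}

Integrals over \(\sM\) are given by the non-abelian Duistermaat--Heckman formula: for all \(\mu\in\Lambda_\RR\),
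\begin{equation}\label{eqn:dh}
\int_{\sM}\exp(\mu)=(-1)^p\Big(\prod_{\alpha>0}D_\alpha\,V_{\{1,\dots,N\}}\Big)(\mu).
\end{equation}
Let us recall how this follows from the literature.
The stack \(\sM\) is the symplectic reduction of \(W\) at the coadjoint orbit of \(\lambda\), a regular value of the proper moment map.
By \cite{DH}, for \(\mu\) near \(\lambda\), the left-hand side is the density of the non-abelian Duistermaat--Heckman measure of \(W\).
By Harish-Chandra's derivative principle \cite{HC}, in the form given in \cite[\S~3]{CDKW}, this measure is obtained from the abelian one by applying \(\prod_{\alpha>0}(-D_\alpha)\).
The abelian measure has density \(V_{\{1,\dots,N\}}\) near \(\lambda\).
Both sides of \eqref{eqn:dh} are polynomials, so they agree everywhere.

If \(I\) contains a basis and \(i\notin I\), then the density for \(I\cup\{i\}\) is the convolution of the density for \(I\) with the ray spanned by \(\chi_i\).
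Hence \(D_{\chi_i}V_{I\cup\{i\}}=V_I\).
Differentiating \eqref{eqn:dh} along \(\chi_i\) for every \(i\in Q_\sigma\) and setting \(\mu=\theta\), we get
\begin{equation}\label{eqn:dhtile}
\int_{\sM}\chi_{Q_\sigma}\exp(\theta)=(-1)^p\,v(\sigma\cup P_\sigma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Intersect \(R\times F\) with \(W\times(W\times F)^{\rm ss}\), and take the quotient by the second copy of \(G\).
This gives an integral closed substack \(R'\subset W\times\sM\) of dimension \(N+p\).
The pull-back of \(\Rel_G\) to \(A_G(W\times\sM)\) is \((\deg q)[R']\).
The proper map \(\mathrm{id}\times\rho\) sends \(R'\) onto \(\widetilde W\subset W\times M\).
We claim that
\begin{equation}\label{eqn:graph}
(\mathrm{id}\times\rho)_*\big(\Delta(y)\,\Rel_G\big)=|\Weyl|\,[\widetilde W].
\end{equation}
By dimension, the left-hand side is a rational multiple of \([\widetilde W]\), and we may find the multiple over \(W^{\rm s}\).
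The two points of a pair in \(R\cap(W^{\rm s}\times W^{\rm ss})\) have the same image in \(M\), so they lie in the same orbit.
Moreover, \(G\) acts properly on \(W^{\rm s}\).
Hence \(q\) restricts to a finite surjection \(G\times W^{\rm s}\to R\cap(W^{\rm s}\times W^{\rm ss})\).
Taking the product with \(F\) and the quotient by \(G\), we see that over \(W^{\rm s}\), the cycle \((\deg q)[R']\) is the push-forward of \([W^{\rm s}\times F]\) along \((w,z)\mapsto(w,[w,z])\).
The class \(\Delta(y)\) has degree \(|\Weyl|\) on each \(\{w\}\times F\), which proves \eqref{eqn:graph}.

Multiply \eqref{eqn:graph} by \(\exp(H)\) and push forward to \(W\).
Using the projection formula, then \eqref{eqn:half}, and then \eqref{eqn:dhtile}, we obtain
\begin{align*}
|\Weyl|\sum_j\frac{c_j}{j!}&=\int_{\sM}\Delta(y)\,\Rel_G\,\exp(\theta(y))\\
&=(-1)^p\sum_\sigma\det\sigma\cdot\partial\chi_{P_\sigma}\cdot\int_{\sM}\chi_{Q_\sigma}\exp(\theta)\\
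&=\sum_\sigma\det\sigma\cdot v(\sigma\cup P_\sigma)\cdot\partial\chi_{P_\sigma}.
\end{align*}
Since \(\partial\chi_{P_\sigma}\) has degree \(|P_\sigma|-p\), this gives the formula for \(c_j\).

Finally, by the choice of \(k\), the map \(\pi\) is the blow-up of \(W\) along \(\mathcal N_k\).
Its exceptional divisor has class \(e=k\theta-kH\).
By \cite[Corollary~4.2.2]{Ful}, the Segre class pushes forward to
\[
\pi_*\frac{e}{1+e}=1-\pi_*\frac1{1+k\theta-kH}=1-\sum_j\frac{k^jc_j}{(1+k\theta)^{j+1}}.\qedhere
\]
\end{proof}

The statement about linear systems after Theorem~\ref{thm:null} follows by pulling \(c_j\) back to \(\PP^j\) and using \eqref{eqn:nu}.

\begin{example}
Consider binary forms of degree \(d\).
Both sides of the formula for \(c_j\) are homogeneous in \(\theta\), so we may scale \(\theta\) to be \(\frac d2(x_1+x_2)\).
Then invariants of degree \(k\) are sections of \(kH\).
Take \(h_i=-i^2\).
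The bases with \(|P_\sigma|=j+1\) are \(\sigma=\{i,i+j+2\}\), and \(\sigma\cup P_\sigma\) is the interval \(\{i,\dots,i+j+2\}\).
Let \(B_r\) be the cardinal B-spline, the density of a sum of \(r\) independent uniform random variables on \([0,1]\).
For \(j\geq1\), we have \(v(\sigma\cup P_\sigma)=B_{j+2}'(d/2-i)/(j+2)!\).
So a general linear system of dimension \(j\) pushes forward to a cycle in \(M\) of degree
\[
\sum_{i=0}^{d-j-2}\Big(i+1+\frac{j-d}2\Big)B'_{j+2}\Big(\frac d2-i\Big).
\]

For \(d=5\), we can check both applications against classical invariant theory.
The invariants of degrees \(4\), \(8\), and \(12\) identify \(M\) with \(\PP(1,2,3)\), and \(H^2=1/96\).
A general orbit closure has degree \(60\), so a general net pushes forward to a cycle of degree \(60/96\).
The sum above gives \(B_4'(3/2)=5/8\), as it should.
A general pencil misses the null cone, so its image has degree \(1\) and class \(96H\).
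The images of two general pencils therefore meet \(96\) times, in agreement with Theorem~\ref{thm:systems} for \(a=b=1\).
\end{example}

\appendix
\section{Orbit relations of tori}\label{sec:torus}
Let \(T\) be a torus with character lattice \(\Lambda\), and let \(W\) be a representation with weights \(\chi_1,\dots,\chi_N\).

\begin{theorem}\label{thm:torus}
In \(A_{T\times T}(W\times W)\), we have
\[
\Rel_T=\sum_\sigma\det\sigma\cdot\chi_{P_\sigma}(x)\cdot\chi_{Q_\sigma}(y).
\]
\end{theorem}
The proof combines equivariant multiplicities, used as in \cite[Appendix~A]{Deo}, with the Cayley trick \cite{HRS}.
\begin{proof}
If the weights do not span \(\Lambda_\RR\), then \(q_T\) is not generically finite and there are no bases, so both sides vanish.
Assume that they span.

Set \(\widetilde T=\Gm^N\times T\), and let \(e_1,\dots,e_N\) be the standard characters of \(\Gm^N\).
Choose a basis of weight vectors of \(W\).
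Let \(\widetilde T\) act on \(W\times W\) by the characters \(e_i+\chi_i\) on the first factor and \(e_i\) on the second.
On the open subset of \(T\times W\) where all coordinates are non-zero, \(q_T\) is the orbit map of \(\widetilde T\) through the vector \((1,\dots,1)\).

The \(2N\) characters span a pointed cone \(\tau\) of full dimension.
The orbit map extends to a finite map from \(X_\tau=\Spec\CC[\tau\cap(\ZZ^N\oplus\Lambda)]\) to \(W\times W\).
By localisation \cite[\S\S~4.2 and 5.2]{Bri}, the push-forward of \([X_\tau]\) is
\[
e_\tau\cdot\prod_ie_i(e_i+\chi_i),
\]
where \(e_\tau\) is the equivariant multiplicity.
Its value at a linear function \(\ell\) positive on \(\tau-0\) is \((\dim\tau)!\) times the volume of \(\tau\cap\{\ell\leq1\}\).
So it is additive under subdivision, and for a simplicial cone spanned by vectors \(u_i\) it is \(|\det(u_i)|/\prod u_i\).

Take the regular subdivision of \(\tau\) in which \(e_i\) has height \(0\) and \(e_i+\chi_i\) has height \(h_i\).
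A cell is given by a linear function \((r,\xi)\) on \(\RR^N\oplus\Lambda_\RR\) satisfying
\[
r_i\leq0\qquad\text{and}\qquad r_i+\xi(\chi_i)\leq h_i\qquad\text{for all }i,
\]
and it is spanned by the vectors at which equality holds.
The cell has full dimension if and only if at least one equality holds for every \(i\), and the \(\chi_i\) for which both hold span \(\Lambda_\RR\).
Since the \(h_i\) are general, the latter indices form a basis \(\sigma\), and \(\xi=\xi_\sigma\).
Conversely, each basis gives one such cell.
It is spanned by
\[
e_i\quad(i\in\sigma\cup P_\sigma)\qquad\text{and}\qquad e_i+\chi_i\quad(i\in\sigma\cup Q_\sigma).
\]
These vectors are linearly independent, with determinant \(\pm\det\sigma\).
So the push-forward of \([X_\tau]\) is
\[
\sum_\sigma\det\sigma\prod_{i\in P_\sigma}(e_i+\chi_i)\prod_{i\in Q_\sigma}e_i.
\]
Finally, \(T\times T\) acts on \(W\times W\) through the homomorphism \((t_1,t_2)\mapsto((\chi_i(t_2))_i,t_1t_2^{-1})\) to \(\widetilde T\).
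Under it, \(e_i+\chi_i\) pulls back to \(\chi_i(x)\) and \(e_i\) pulls back to \(\chi_i(y)\).
\end{proof}

\end{document}
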